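\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\a}{\mathbf{a}}
\newcommand{\bsq}{\blacksquare}
\DeclareMathOperator{\TL}{TL}
\DeclareMathOperator{\FC}{FC}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Kostant's problem for fully commutative elements]{Diagram calculus and Kostant's problem\\ for fully commutative elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

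\begin{abstract}
Kostant's problem asks whether every adjointly finite endomorphism of a module over a semisimple Lie algebra comes from the enveloping algebra. We solve it for all simple highest weight modules whose Weyl group parameter is fully commutative. The Lie algebra may be of any type, and the weight may be singular or nonintegral. In particular, all highest weight Harish-Chandra modules are covered. The answer is a condition on products in the generalized Temperley--Lieb algebra. For regular weights in types $B$, $C$, and $D$, it can be read from one face of a decorated diagram.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\g$ be a complex semisimple Lie algebra and let $M$ be a $\g$-module. Each element of $U(\g)$ gives a linear endomorphism of $M$ that generates a finite dimensional space under the adjoint action. The module is \emph{Kostant positive} if every endomorphism with this property arises in this way. Kostant's problem, as recorded by Joseph~\cite{Jo}, asks which modules are Kostant positive. Verma modules are, but Joseph found a simple highest weight module in type $B_2$ that is not, and Mazorchuk and Stroppel~\cite{MS} found one in type $A_3$. For general simple highest weight modules the problem is open; see~\cite{Ma,CM}.

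Mackaay, Mazorchuk, and Miemietz~\cite{MMM} solved the problem for the simple modules in the principal block of $\mathfrak{sl}_n$ that are indexed by fully commutative permutations. They used a general criterion from~\cite{KMM}, whose proof turned out to have a gap. Ko and Mazorchuk~\cite{KM} recently closed the gap for these permutations. Outside type $A$, the answers known to us concern special families, such as those of~\cite{GJ,Ka}, and Lie algebras of small rank~\cite{KMM}. Our goal is to treat the fully commutative elements of every Weyl group.

The method comes from Ernst's proof~\cite{Er} that a certain diagram algebra is a faithful representation of the Temperley--Lieb algebra of type affine $C$. Following ideas of Fan~\cite{Fa} and Green~\cite{Gr06}, Ernst compares two objects by first showing that their descents agree. He then performs the same reversible star reductions on both, until he reaches a short list of irreducible elements. We apply this procedure to a projective functor and a simple module at once. A star reduction of the functor can be traded for a star operation on the module, and full commutativity guarantees that the trade is always available. As a result, the homomorphism spaces that govern Kostant's problem are computed by the Temperley--Lieb algebra (Theorem~\ref{thm:hom}).

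Our main result (Theorem~\ref{thm:main}) is a necessary and sufficient condition for Kostant positivity of any simple highest weight module with fully commutative parameter $w$. For a regular weight and a simply-laced integral Weyl group it takes the following form. Let $b_x$ be the monomial basis of the Temperley--Lieb algebra, $\delta$ the loop value, and $n(x)$ the width of the heap of $x$. Then the module is Kostant positive if and only if
\[
b_wb_x=\delta^{n(x)}b_w\quad\text{implies}\quad x=x^{-1}.
\]
For regular weights in types $B$, $C$, and $D$ we turn the condition into an explicit list of diagrams, which we count. For the exceptional types the condition is a finite computation, and we do not tabulate its outcome. The theorem applies to every highest weight Harish-Chandra module. The proof does not use the criterion from~\cite{KMM}.

Types $D$ and $E$ present an additional difficulty. There the fully commutative elements are not a union of Kazhdan--Lusztig cells~\cite{GL01}, so functors indexed by other elements do act on our modules. We show that these functors contribute no homomorphisms.

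Section~\ref{sec:prelim} collects the facts we need about Coxeter groups, Hecke algebras, Temperley--Lieb algebras, and category $\O$. Section~\ref{sec:combinatorics} contains the combinatorics required for types $D$ and $E$. In Section~\ref{sec:diagrams} we recall the diagram algebras of types $B$ and $D$ and evaluate our condition in them. The main results are proved in Section~\ref{sec:main}, and Section~\ref{sec:closing} contains some final comments.

\section{Preliminaries}\label{sec:prelim}

\subsection{Coxeter groups and fully commutative elements}

Throughout, $(W,S)$ is a finite Weyl group, possibly reducible. We write $\L(w)$ and $\R(w)$ for the left and right descent sets of $w$. Two generators are \emph{adjacent} if they do not commute. A set $I\subseteq S$ is \emph{independent} if no two of its elements are adjacent, and then $w_I$ denotes their product. For $K\subseteq S$ we write $w=w^Kw_K$, where $w_K\in W_K$ and $w^K$ is shortest in $wW_K$. The letter $K$ is reserved for this use.

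An element is \emph{fully commutative} (FC) if all its reduced expressions are related by commutations~\cite{St}. We denote the set of these elements by $\FC$. Their descent sets are independent. For $w\in\FC$, let $n(w)$ be the largest $|I|$ such that $w$ is a reduced product $uw_Iu'$. This is the largest size of an antichain in the heap of $w$.

Fix adjacent generators $s,t$, and suppose that exactly one of them lies in $\R(w)$. Let $N_R(w)$ consist of those elements of $\{ws,wt\}$ that also have exactly one of $s,t$ as a right descent. We call them the \emph{right neighbors} of $w$. Being neighbors is a symmetric relation, and passing to a neighbor exchanges the descents $s$ and $t$. The set $N_L(w)$ of \emph{left neighbors} is defined in the same way. If $m(s,t)=3$, there is a single neighbor, and passing to it is a \emph{star operation}. Passing to a shorter neighbor is a \emph{star reduction}. We need two facts; see~\cite{Fa} and~\cite[Remark 3.5, Lemma 4.6]{Gr07}.
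\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} Every neighbor of an FC element is FC.
\item\label{F2} An FC element that is not of the form $w_I$ has a shorter left or right neighbor.
\end{enumerate}

\subsection{Hecke algebras}

Let $H_w$ and $C_w$ be the standard and Kazhdan--Lusztig bases of the Hecke algebra over $\Z[v,v^{-1}]$, normalized by $C_s=H_s+v$. Put $\delta=v+v^{-1}$, and let $\mu(x,y)=\mu(y,x)$ be the usual leading coefficient. The structure constants of the basis $C_w$ have nonnegative coefficients. We write $y\leq_Lx$ if $C_y$ occurs in $C_uC_x$ for some $u$. This holds, for instance, if $y=ux$ is reduced. Left and right cells are the classes of $\sim_L$ and $\sim_R$.

Let $\a$ be Lusztig's function and let $\D$ be the set of distinguished involutions. Put $\varepsilon(x)=1$ if $x\in\D$ and $\varepsilon(x)=0$ otherwise. In the asymptotic ring $J$, the coefficient of $t_z$ in $t_xt_y$ is the coefficient of $v^{\a(z)}C_z$ in $C_xC_y$. We use the following facts and their mirror images. They can be found in~\cite{KL,Lu03} unless another source is given.
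\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} If $y\leq_Lx$, then $\R(y)\supseteq\R(x)$ and $\a(y)\geq\a(x)$. If moreover $\a(y)=\a(x)$, then $y\sim_Lx$. The function $\a$ is invariant under inversion, is additive over direct factors, and may be computed in any standard parabolic subgroup containing the element. On the longest element of such a subgroup it equals the length.
\item\label{H2} If $y\leq_Lx$, then $y_K\leq_Lx_K$ in $W_K$~\cite{Ge}.
\item\label{H3} Let $s,t$ be adjacent, with $\R(x)\cap\{s,t\}=\{s\}$ and $\R(y)\cap\{s,t\}=\{t\}$. Then $\mu(x,y)$ is $1$ if $y\in N_R(x)$ and $0$ otherwise. Right neighbors lie in the same right cell, and a right star operation carries left cells to left cells.
\item\label{H4} The coefficient of $H_e$ in $C_x$ lies in $\varepsilon(x)v^{\a(x)}+v^{\a(x)+1}\Z[v]$. Each right cell contains one element $d\in\D$. For $x$ in that cell, $t_dt_x=t_x$, and $t_d$ has coefficient $1$ in $t_xt_{x^{-1}}$. Every $w_I$ lies in $\D$, and $J\otimes\Q\cong\Q[W]$.
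\item\label{H5} Let $\Gamma$ be a left cell. Suppose that $W$ is of type $D_4$ or $D_6$, or that $W$ is of type $E$ and $\a(\Gamma)\leq4$. Then $|\Gamma\cap\Gamma^{-1}|\leq2$.
\end{enumerate}
For~\ref{H5}, recall that $|\Gamma\cap\Gamma^{-1}|$ is the dimension of the endomorphism algebra of the cell representation. The families in question have one or three characters, and their cell representations are irreducible or sums of two distinct irreducibles; see~\cite[Chapters 4 and 12]{Lu84} and~\cite[Chapter 22]{Lu03}.

We also use Shi's theorem that $\a(w)=n(w)$ for $w\in\FC$~\cite[Theorem 3.1]{Sh}. In particular, neighbors have the same $n$-value.

\subsection{Temperley--Lieb algebras}

The algebra $\TL(W)$ is the quotient of the Hecke algebra by the ideal generated by the elements $C_u$, where $u$ is the longest element of $\langle s,t\rangle$ for adjacent $s,t$. It has a canonical basis $\{c_w\mid w\in\FC\}$~\cite{GL99}, and $c_w\mapsto c_{w^{-1}}$ is an anti-automorphism. By~\cite[Theorem 5.13, Remarks 3.5 and 4.4]{Gr07},
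\begin{equation}\label{eq:TL}
c_wc_s=\begin{cases}\delta c_w,&\text{if } s\in\R(w),\\
\sum_{y\in\FC,\ s\in\R(y)}\mu(y,w)c_y,&\text{otherwise.}\end{cases}
\end{equation}
Together with~\ref{H3}, this gives
\begin{equation}\label{eq:TLstar}
c_wc_t=\sum_{y\in N_R(w)}c_y\qquad\text{if $s\in\R(w)$ and $t$ is adjacent to $s$.}
\end{equation}
Let $b_w$ be the product of the generators $c_s$ along a reduced expression for $w\in\FC$. We always have $c_{w_I}=b_{w_I}$. If $W$ is simply-laced, then $c_w=b_w$ for all $w\in\FC$, and a product of two monomials is a power of $\delta$ times a monomial~\cite{Fa,GL99}. In types $A$, $B$, $F_4$, and $G_2$, the defining ideal is spanned by the $C_x$ with $x\notin\FC$, and $c_w$ is the image of $C_w$~\cite{GL01}.

For $w,x\in\FC$, let $\gamma_w(x)$ be the coefficient of $v^{n(x)}c_w$ in $c_wc_x$. We call $x$ an \emph{obstruction} for $w$ if
\[
\gamma_w(x)>\varepsilon(x).
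\]

\subsection{Category $\O$}\label{subsec:O}

Let $\nu$ be a weight that is dominant for the dot action, and let $(W,S)$ be its integral Weyl group. Let $I_\nu\subseteq S$ generate the stabilizer of $\nu$. The block $\O_\nu$ containing the Verma module $\Delta(\nu)$ has simple objects $L(w\cdot\nu)$, indexed by the $w\in W$ with $I_\nu\subseteq\R(w)$. Every simple highest weight module arises from one such pair $(\nu,w)$, and we call $w$ its \emph{parameter}.

The weight $\lambda=\nu+2\rho$ is dominant and regular, and has the same integral Weyl group. Write $L_w=L(w\cdot\lambda)$, and let $P_w$ be its projective cover, so that $P_e=\Delta(\lambda)$. A \emph{projective functor} between blocks is a direct summand of tensoring with a finite dimensional module. The indecomposable projective endofunctors of $\O_\lambda$ are the $\theta_x$, $x\in W$, with $\theta_xP_e=P_x$~\cite{BG}.

The block $\O_\lambda$, together with these functors, depends only on $(W,S)$~\cite{So}. It is the module category of a positively graded algebra, and each $\theta_x$ is given by a graded bimodule~\cite{BGS,Str}. Thus homomorphisms and natural transformations form graded spaces. We use the following standard properties; see also~\cite{Ja,KMM}.
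\begin{enumerate}[label=(O\arabic*)]
\item\label{O1} The functor $\theta_x\theta_y$ decomposes as $C_yC_x$ does, with $v$ acting as the grading shift. The functor $\theta_x$ commutes with the simple-preserving duality, and is adjoint to $\theta_{x^{-1}}$ on both sides in degree $0$. The graded dimension of $\Hom(P_x,P_e)$ is the coefficient of $H_e$ in $C_x$.
\item\label{O2} The module $L_z$ is a composition factor of $\theta_xL_y$ if and only if $C_y$ occurs in $C_zC_{x^{-1}}$. In particular, $\theta_xL_y=0$ unless $\L(x)\subseteq\R(y)$.
\item\label{O3} If $s\in\R(y)$, then $\theta_sL_y$ has semisimple layers $L_y$, $\bigoplus_{s\notin\R(u)}L_u^{\oplus\mu(u,y)}$, $L_y$ in degrees $-1,0,1$.
\item\label{O4} The translation functors $T:\O_\lambda\to\O_\nu$ and $T^*:\O_\nu\to\O_\lambda$ are biadjoint, and $T\Delta(\lambda)=\Delta(\nu)$. The module $TL_w$ is $L(w\cdot\nu)$ if $I_\nu\subseteq\R(w)$ and $0$ otherwise. The functor $TT^*$ is a direct sum of copies of the identity. If $I=I_\nu$ is independent, then $T^*T\cong\theta_{w_I}$.
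\end{enumerate}

Given projective functors $F,G$, we call a homomorphism $FM\to GM$ \emph{natural} if it is the value at $M$ of a natural transformation $F\to G$. The next lemma is well known; compare~\cite[\S2.6]{CM}.

\begin{lemma}\label{lem:natural}
Let $M\in\O_\nu$ be simple.
\begin{enumerate}[label=\rm{(\arabic*)}]
\item A natural transformation of projective functors that vanishes on $\Delta(\nu)$ vanishes on $M$.
\item For each projective endofunctor $F$ of $\O_\nu$, every map $F\Delta(\nu)\to\Delta(\nu)$ is natural.
\item The module $M$ is Kostant positive if and only if, for each such $F$, every map $FM\to M$ is natural.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because the functors are exact and $M$ is a subquotient of $\Delta(\nu)$.

The adjoint action on $U(\g)$ is completely reducible. Hence a module $N$ is Kostant positive exactly when every $\g$-map $V\otimes N\to N$, with $V$ finite dimensional, has the form $\xi\otimes m\mapsto u(\xi)m$ for an equivariant map $u:V\to U(\g)$. Maps of this form are natural. This gives one implication of (3). It also gives (2), since Verma modules are Kostant positive~\cite{Jo}. Conversely, a natural transformation from $V\otimes-$ to the identity agrees on $\Delta(\nu)$ with one defined by some $u$. By (1), the two agree on $M$.
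\end{proof}

\section{Combinatorics in Coxeter groups of types $D$ and $E$}\label{sec:combinatorics}

Until Proposition~\ref{prop:closed}, we assume that $W$ is simply-laced. Roots have squared length $2$.

\subsection{Terminal elements}

We call $x$ \emph{left terminal} if no reduced expression for $x$ begins with two adjacent generators. Equivalently, $x^{-1}(\alpha_s+\alpha_t)>0$ for all adjacent $s,t$. In this case $\L(x)$ is independent. We call $x$ \emph{terminal} if both $x$ and $x^{-1}$ are left terminal. These elements play the role that the non-cancellable elements play in~\cite{Er}, but they need not be FC.

If the Coxeter graph has a branch vertex $p$, let $\Lambda$ be the set of the three vertices adjacent to $p$, and put
\[
\omega=w_\Lambda,\qquad g=\omega p\omega.
\]

We realize $W(D_n)$ by signed permutations $x=(a_1,\dots,a_n)$ with an even number of negative entries. The generators $s_0,s_1,\dots,s_{n-1}$ have simple roots $e_1+e_2$ and $e_{i+1}-e_i$. For even $k\geq4$, let
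\[
g_k=\bigl((-1)^{k/2},\,-k,\,3,\,-(k-2),\,5,\,\dots,\,k-1,\,-2\bigr)\in W(D_k).
\]
Each $g_k$ is an involution, and $g_4=g$. The following classification is due to Gern~\cite{Gern}. We include a short proof.

\begin{lemma}\label{lem:typeD}
A terminal element of $W(D_n)$ is either some $w_I$, or is $g_kw_I$ with $I\subseteq\{s_{k+1},\dots,s_{n-1}\}$.
\end{lemma}

\begin{proof}
We induct on $n$, the cases $n\leq2$ being clear. The roots of height two are $e_{i+2}-e_i$ and $e_1+e_3$. So the entries of a terminal element $x$ satisfy
\[
|a_1|<a_3<a_5<\cdots\qquad\text{and}\qquad a_2<a_4<\cdots,
\]
and so do the entries of $x^{-1}$. We may assume that $a_n\neq n$. The inequalities for $x$ show that $a_{n-1}=n$ or $a_2=-n$. Those for $x^{-1}$ show that $a_n=n-1$ or $a_n=-2$.

Suppose that $a_n=-2$. Then $n$ is even and $a_2<a_4<\dots<a_n=-2$. By the inequalities for $x^{-1}$, no odd value greater than $1$ carries a minus sign. So these $n/2$ entries are $-n,-(n-2),\dots,-2$, and $x=g_n$. If $a_2=-n$, the same argument applies to $x^{-1}$. In the remaining case $x=x's_{n-1}$ with $x'$ terminal in $W(D_{n-2})$, and we use induction.
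\end{proof}

In type $E_n$ we number the vertices so that $1,3,4,5,\dots,n$ is a path and $2$ is adjacent to $4$. Thus $\Lambda=\{2,3,5\}$. We call the set $\{2,5,7\}$ in type $E_7$ \emph{exceptional}.

\begin{lemma}\label{lem:small}
Let $W$ be of type $E$ and let $x$ be left terminal. If $|\L(x)|\leq2$ or $\L(x)$ is exceptional, then $x\in\FC$.
\end{lemma}

\begin{proof}
Put $I=\L(x)$. For $I'\subseteq I$, let $h_{I'}=\sum_{s\in I'}\alpha_s$, and let $\partial I'$ be the set of vertices adjacent to some element of $I'$. Let $\beta=\sum k_s\alpha_s$ be a positive root with $x^{-1}\beta<0$. We claim that $(\beta,h_I)\geq2$.

The root $\beta$ is not a sum of roots of height two and simple roots outside $I$, since $x^{-1}$ keeps all of these positive. By Hall's marriage theorem, some $I'\subseteq I$ satisfies $\sum_{I'}k_s>\sum_{\partial I'}k_t$. No vertex is adjacent to three elements of $I$, so
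\[
(\beta,h_{I'})\geq2\sum_{s\in I'}k_s-2\sum_{t\in\partial I'}k_t\geq2.
\]
This proves the claim if $I'=I$. If $I'=\{s\}$, it forces $\beta=\alpha_s$, and the claim again holds. Otherwise $I$ is exceptional and $|I'|=2$, so $(\beta,h_I)\geq1$. In this case $h_I$ has even inner product with every simple root, and the claim follows.

If $x$ were not FC, some such root $\beta$ would be a sum of two others. Then $(\beta,h_I)\geq4$, contrary to the Cauchy--Schwarz bound $(\beta,h_I)\leq\sqrt{12}$.
\end{proof}

\subsection{Preparatory lemmas}

A \emph{slide} of an independent set replaces one element by an adjacent vertex, provided that the new set is independent.

\begin{lemma}\label{lem:slide}
In type $E$, every nonexceptional independent set $I$ with $|I|\geq3$ can be carried by slides to $\{2,3,5\}$ or $\{2,3,5,7\}$.
\end{lemma}

\begin{proof}
If $4\in I$, slide it to $2$. If $2,4\notin I$, then $I$ consists of one of $1,3$ and two vertices of the long arm $\{5,\dots,n\}$. Slide the first to $1$, and slide the smaller of the other two to $2$. We may therefore assume that $2\in I$.

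If $I$ misses $\{1,3\}$, it has two vertices on the long arm, so $n=8$ because $I$ is not exceptional. Slide these two to $6$ and $8$, then move $2$ to $1$, and then move $6$ to $2$. Once $I$ contains $2$ and meets $\{1,3\}$, push its other elements toward the branch vertex.
\end{proof}

It is known that $g\sim_L\omega$ in type $D_4$; see~\cite{GL01}. We need a little more information.

\begin{lemma}\label{lem:square}
In $W(D_4)$ we have $\a(g)=\a(pg)=3$, and $C_g^2-\delta^3C_\omega$ is a combination of elements $C_u$ with $\a(u)>3$.
\end{lemma}

\begin{proof}
There is one two-sided cell of $\a$-value $3$. It is the only one whose family has more than one character, so it is stable under multiplication by $w_0=(p\omega)^3$. It contains the FC elements $p\omega p$ and $\omega p$. Hence it contains $w_0p\omega p=g$ and $w_0\omega p=pg$.

By~\ref{H1} and~\ref{H5}, the left and right cells of $\omega$ meet in $\{\omega,g\}$. These are then the only elements of $\a$-value $3$ that can occur in $C_g^2$. Since $C_g$ is both a left and a right multiple of $C_\omega$, their coefficients are divisible by $\delta^3$. The coefficients are also bar-invariant of degree at most $3$, so they are integer multiples of $\delta^3$. The integers are those in $t_g^2=t_\omega+kt_g$.

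Since $\Q[W]$ is split, so is the commutative algebra $t_\omega(J\otimes\Q)t_\omega$, which has basis $t_\omega,t_g$. Thus $k^2+4$ is a square, and $k=0$.
\end{proof}

\begin{lemma}\label{lem:D4}
Let $W$ be of type $D$ or $E$. If $y,z\in\FC$ and $\Lambda\subseteq\R(z)$, then $C_y$ does not occur in $C_zC_g$.
\end{lemma}

\begin{proof}
Suppose that it does, and put $K=\Lambda\cup\{p\}$. Then $\Lambda\subseteq\R(y)$, so the FC element $y_K$ is $\omega$ or $p\omega$. The product $y'=yp\omega$ is therefore reduced, with $y'_K\in\{g,pg\}$. In particular, $y'\notin\FC$.

The element $C_{y'}$ is the highest term of $C_yC_g$. By positivity it occurs in $C_zC_g^2$, and hence in $C_zC_u$ for some $C_u$ that occurs in $C_g^2$. By~\ref{H1} and~\ref{H2}, $\a(u)\leq\a(y'_K)=3$. Lemma~\ref{lem:square} gives $u=\omega$. But $C_zC_\omega=\delta^3C_z$, so $y'=z$ is FC, a contradiction.
\end{proof}

\begin{lemma}\label{lem:involutions}
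Every FC involution in a simply-laced Weyl group is distinguished.
\end{lemma}

\begin{proof}
We induct on length. If the involution $x$ is not of the form $w_I$, then by~\ref{F2} it has a reduced expression beginning with $st$, for some adjacent $s,t$. It therefore has one ending with $ts$. The first occurrence of $s$ is not the last, so $sx$ still ends with $ts$. Thus $x$ is obtained from the shorter FC involution $sxs$ by the left and right star operations for $\{s,t\}$. This pair of operations preserves $\D$~\cite[\S1.4]{Xi}.
\end{proof}

\subsection{Sets closed under taking neighbors}

We can now prove the result for which the preceding lemmas were needed.

\begin{proposition}\label{prop:closed}
Let $W$ be any Weyl group, and let $\mathcal{X}\subseteq W$ be closed under taking left and right neighbors. Suppose that for each $x\in\mathcal{X}$ there are $y,z\in\FC$ such that $z\leq_Lx$ and $C_y$ occurs in $C_zC_{x^{-1}}$. Then $\mathcal{X}\subseteq\FC$.
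\end{proposition}

\begin{proof}
The hypotheses pass to the projection of $\mathcal{X}$ on each irreducible factor, so we assume that $W$ is irreducible. Outside types $D$ and $E$, the $C_u$ with $u\notin\FC$ span an ideal, and so $z\leq_Lx$ already implies $x\in\FC$.

Let $W$ be of type $D$ or $E$. We first observe that
\begin{equation}\label{eq:excluded}
gw_{I\setminus\Lambda}\notin\mathcal{X}\qquad\text{for every independent set } I\supseteq\Lambda.
\end{equation}
Indeed, for $x=gw_{I\setminus\Lambda}$ the relation $z\leq_Lx$ gives $I\subseteq\R(z)$. Then $C_zC_{x^{-1}}$ is a scalar multiple of $C_zC_g$, and Lemma~\ref{lem:D4} applies. Note also that $\a(gw_{I\setminus\Lambda})=|I|$, so this element lies in both the left cell and the right cell of $w_I$.

Suppose that $x\in\mathcal{X}\setminus\FC$ has minimal length, and take $y,z$ as in the statement. Since $y\leq_Lx^{-1}$ and $z\leq_Lx$, both descent sets of $x$ are independent. If $x$ began with adjacent generators $st$, then $sx$ would be a shorter neighbor, and it would not be FC by~\ref{F1}. The same holds on the right. Hence $x$ is terminal.

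Case (1). Assume that $W$ is of type $D$. By Lemma~\ref{lem:typeD} and~\eqref{eq:excluded}, $x$ is the product of some $g_k$, $k\geq6$, with commuting generators. The positive roots that $g_6=(-1,-6,3,-4,5,-2)$ makes negative are
\begin{itemize}
\item $e_j-e_i$, with $i<j\leq6$, $i$ odd and $j$ even;
\item $e_i+e_j$, with $i<j\leq6$ both even;
\item $e_i+e_j$, with $i$ odd, $j$ even and $i+j\leq7$.
\end{itemize}
The element $x$ makes all of them negative too. So $x$ is a reduced product $ug_6$, and $z\leq_Lg_6$. Taking $K$ of type $D_6$ in~\ref{H2} gives $\a(g_6)\leq n(z_K)\leq4$. Both descent sets of $g_6$ equal $I=\{s_0,s_1,s_3,s_5\}$. By~\ref{H1}, the left and right cells of $w_I$ in $W(D_6)$ then share the three elements $w_I$, $gs_5$, and $g_6$. This contradicts~\ref{H5}.

Case (2). Assume that $W$ is of type $E$. Some reduced expression for $x$ contains a subword $sts$, so $3\leq\a(x)\leq n(z)\leq4$. We claim that star operations carry $x$ to an element $x'$ with
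\begin{equation}\label{eq:cells}
x'\sim_Rw_I\qquad\text{and}\qquad x'\sim_Lw_{I'},
\end{equation}
where $I$ and $I'$ are nonexceptional independent sets of size $\a(x)$.

If $\a(x)=3$, take $x'=x$, $I=\L(x)$, and $I'=\R(x)$. The claim follows from Lemma~\ref{lem:small} and~\ref{H1}. If $\a(x)=4$, then $x\sim_Ry^{-1}$ and $x\sim_Lz$ by~\ref{H1}. Use~\ref{F2} to reduce $y^{-1}$ to some $w_I$ and $z$ to some $w_{I'}$. Apply to $x$ the left operations used for $y^{-1}$ and the right operations used for $z$. The claim follows from~\ref{H3}.

If a slide replaces $s\in I$ by $t$ and produces $I_1$, then the left star operation for $\{s,t\}$ sends $w_I$ to $tw_I=w_{I_1}s\sim_Rw_{I_1}$. So further star operations allow us to slide $I$ in~\eqref{eq:cells}, and likewise $I'$. By Lemma~\ref{lem:slide} we may assume that $I=I'\supseteq\Lambda$. Now~\ref{H5} shows that $x'$ is $w_I$ or $gw_{I\setminus\Lambda}$. Since $x'\in\mathcal{X}\setminus\FC$, this contradicts~\eqref{eq:excluded}.
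\end{proof}

\section{Diagram algebras}\label{sec:diagrams}

In this section we determine which FC elements of types $B$ and $D$ have no obstruction.

\subsection{Undecorated diagrams}

A \emph{$k$-diagram} is a noncrossing matching of nodes $1,\dots,k$ on the north face and $1',\dots,k'$ on the south face of a rectangle. The product $dd'$ places $d$ above $d'$. An edge is \emph{propagating} if it joins the two faces. Otherwise we call it a \emph{cup} if it meets the north face and a \emph{cap} if it meets the south face.

An edge is \emph{exposed} if it borders the region that touches the west wall. The exposed edges are the leftmost propagating edge and the outermost cups and caps that have no propagating edge to their left. Two caps are \emph{adjacent} if one has right end $i'$ and the other has left end $(i+1)'$. A \emph{nest} is a set of concentric caps covering an interval of nodes. If no two caps are adjacent, then the caps in each gap between propagating edges or walls form a single nest.

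A set $X$ of caps of $d$ is \emph{removable} if it contains every cap lying inside one of its members. Let $d/X$ be the result of deleting $X$ and its endpoints and forgetting all decorations.

\begin{lemma}\label{lem:shape}
Let $d'$ have $j$ cups. Then forming $dd'$ creates at most $j$ loops. It creates $j$ loops and leaves the matching $d$ if and only if there are removable sets $X,X'$ of caps of $d$ such that the cups of $d'$ are the mirror image of $X$, the caps of $d'$ are $X'$, and $d/X=d/X'$.
\end{lemma}

\begin{proof}
Each loop uses a cup of $d'$. There are $j$ loops exactly when every cup of $d'$ closes up with a single cap of $d$. These caps form a removable set $X$. The remaining matching is obtained by inserting the caps of $d'$ into $d/X$.
\end{proof}

We will use two consequences. If $d$ has no adjacent caps, then $d/X$ determines $X$, as one sees by comparing the sizes of the nests. If $e,f$ are adjacent caps and $Z$ is the set of caps inside them, then
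\begin{equation}\label{eq:swap}
X=Z\cup\{e\}\quad\text{and}\quad X'=Z\cup\{f\}\qquad\text{satisfy}\qquad d/X=d/X'.
\end{equation}

\subsection{Decorated diagrams}

In both of the following descriptions, only exposed edges may be decorated, and an undecorated loop has value $\delta$.

In type $D_n$ we use $n$-diagrams whose edges may carry dots~\cite{Gr98}. Two dots on one edge cancel, and a dotted loop erases every other dot in the diagram. For $i\geq1$, the generator $b_{s_i}$ is the usual diagram with a cup and a cap at $i,i+1$. The generator $b_{s_0}$ is the diagram of $b_{s_1}$ with its cup and cap dotted. This representation is faithful. The elements $c_w=b_w$ correspond bijectively to the following diagrams $d_w$:
\begin{itemize}
\item diagrams with no loop and an even number of dotted edges;
\item diagrams with at least one cup, one dotted loop, and no other dots or loops.
\end{itemize}

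In type $B_n$, with generators $s_1,\dots,s_n$ and $m(s_1,s_2)=4$, we use $(n+1)$-diagrams. Each edge carries one of the labels $1,\bullet,\bsq$, where $1$ means undecorated. Labels on an edge multiply commutatively by the rules
\[
\bullet\,\bullet=1+\bsq,\qquad\bullet\,\bsq=\bullet,\qquad\bsq\,\bsq=1,
\]
and a loop labeled $\bsq$ has value $0$. In the notation of~\cite{Er}, $\bsq=\blacktriangle-1$. The generator $c_{s_i}$ has a cup and a cap at $i,i+1$, both labeled $\bullet$ when $i=1$. After a rescaling of the decorations, Green's theorem~\cite[\S2.2]{Gr01} says that this representation is faithful and that the $c_w$ correspond bijectively to the following loop-free diagrams $d_w$:
\begin{itemize}
\item an edge joins $1$ to $1'$ and is labeled $1$ or $\bsq$, the latter only if there is a cup;
\item the edges at $1$ and $1'$ are distinct and labeled $\bullet$, and each other exposed edge is labeled $1$ or $\bsq$.
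\end{itemize}

In both types, $d_{w^{-1}}$ is the mirror image of $d_w$. The number $n(w)$ is the number of cups of $d_w$, plus one if $d_w$ has a dotted loop. Indeed, this count cannot decrease under multiplication, so by~\eqref{eq:TLstar} it is the same for neighbors. It is correct for $w_I$, and hence for all $w$ by~\ref{F2}.

\subsection{Diagrams without obstructions}

\begin{proposition}\label{prop:D}
An element $w\in\FC(D_n)$ has no obstruction if and only if one of the following holds.
\begin{enumerate}[label=\rm{(\arabic*)}]
\item The diagram $d_w$ has no loop, and the right member of every pair of adjacent caps is dotted.
\item The diagram $d_w$ has a loop and no adjacent caps, and the node $1'$ either lies on a propagating edge or is joined to $n'$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:involutions} and~\ref{lem:shape}, $x$ is an obstruction exactly when $d_x$ is not mirror symmetric and $d_wd_x=\delta^{n(x)}d_w$. For a solution of this equation, let $X,X'$ be as in Lemma~\ref{lem:shape}.

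Case (1). Assume that $d_w$ has no loop. Then a solution $d_x$ has no loop, and none of the new loops is dotted. So the cups and caps of $d_x$ carry the same dots as $X$ and $X'$. Dotted edges of $d_x$ are exposed. Hence if $X$ or $X'$ contains a dotted cap, it contains every cap to the left of that cap.

Suppose that (1) holds. Each gap to the right of a propagating edge contains a single nest. The first gap contains a row of nests, and each of them after the first has a dotted outer cap. The nests in this row that lie entirely in $X$ therefore form an initial segment, and likewise for $X'$. Comparing the remaining nests shows that $d_w/X=d_w/X'$ forces $X=X'$. Thus $d_x$ is symmetric.

Suppose instead that $e,f$ are adjacent caps and that the right one, $f$, is undotted. If $e$ is undotted, the undecorated diagram given by~\eqref{eq:swap} is an obstruction. If $e$ is dotted, enlarge $Z$ in~\eqref{eq:swap} by all caps to the left of $e$. Give the cups and caps of $d_x$ the dots of $X$ and $X'$, and put a dot on its leftmost propagating edge. The total number of dots is even. In $d_wd_x$ this propagating edge carries $f$ to the position of $e$ and supplies its dot. So $x$ is an obstruction.

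Case (2). Assume that $d_w$ has a loop. It erases all dots of $d_x$, and every other loop has value $\delta$. So the conditions of Lemma~\ref{lem:shape} are the only conditions on $d_x$.

Adjacent caps give an obstruction by~\eqref{eq:swap}. Suppose that $1'$ lies on a cap $e$ that does not end at $n'$. Let $X=X'$ consist of $e$ and the caps inside it. Dotting the cup at $1$ and the leftmost propagating edge gives an obstruction.

Finally, suppose that (2) holds. Then $X=X'$. Either $d_x$ joins $1$ to $1'$, in which case no cup or cap is exposed, or $X$ is a nest covering all the nodes. In the second case only the outer cup and the outer cap are exposed, and both or neither are dotted. In each case $d_x$ is symmetric.
\end{proof}

\begin{proposition}\label{prop:B}
An element $w\in\FC(B_n)$ has no obstruction if and only if no propagating edge of $d_w$ is labeled $\bullet$ and one of the following holds.
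\begin{enumerate}[label=\rm{(\arabic*)}]
\item The node $1'$ lies on a propagating edge, and no two caps are adjacent.
\item For some $m\geq1$, the caps are $(1',2'),(3',4'),\dots,((2m-1)',(2m)')$, and all but the first are labeled $\bsq$.
\end{enumerate}
\end{proposition}

\begin{proof}
A loop made from one cap and one cup has value $\delta$ if their labels agree and $0$ otherwise. So if $\gamma_w(x)\neq0$, then the cups and caps of $d_x$ are given by sets $X,X'$ as in Lemma~\ref{lem:shape}, with the labels that they have in $d_w$. Write $d_x=(X,\eta,X')$, where $\eta$ is the label of the leftmost propagating edge. We set $\eta=1$ if there is no such edge. In the product $d_wd_x$, the label $\eta$ is multiplied into the edge at the leftmost south node of $d_w/X$. Call this the \emph{first surviving edge}.

The structure constants of $\TL(B_n)$ are those of the Hecke algebra. By~\ref{H4}, $x\in\D$ exactly when $x=x^{-1}$ and $t_x^2=t_x$, that is, when $X=X'$ and $\eta=1$. In that case $\gamma_w(x)=1$. So the obstructions are the other diagrams with $\gamma_w(x)>0$.

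For nonempty $X$, a diagram $(X,\bsq,X)$ is an obstruction exactly when the first surviving edge is labeled $\bullet$. If a propagating edge of $d_w$ is labeled $\bullet$, we obtain an obstruction by letting $X$ consist of all the caps. Assume from now on that no propagating edge is so labeled.

Suppose that $1'$ lies on a propagating edge. Then all caps are undecorated, and adjacent caps give an obstruction by~\eqref{eq:swap}. If there are no adjacent caps, then $X=X'$ and $\eta\in\{1,\bsq\}$. The first surviving edge is propagating, so there is no obstruction.

Suppose that $1'$ lies on a cap, which is then labeled $\bullet$. If some innermost cap $f$ is undecorated, then $(\{f\},\bsq,\{f\})$ is an obstruction. Otherwise all innermost caps are decorated, hence exposed, and (2) holds. In that case $X$ and $X'$ are initial segments of the row of caps, because their members must be exposed in $d_x$. So $X=X'$ and $\eta\in\{1,\bsq\}$. If $X$ is empty, then $x$ is the identity. If not, the first surviving edge is labeled $1$ or $\bsq$. There is no obstruction in either case.
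\end{proof}

\section{Main results}\label{sec:main}

We return to the setting of Section~\ref{subsec:O}. Let $H(x;y,z)$ be the graded dimension of $\Hom(\theta_xL_y,L_z)$. By adjunction and duality,
\begin{equation}\label{eq:symmetry}
H(x;y,z)=H(x^{-1};z,y).
\end{equation}
By~\ref{O2}, $H(x;y,z)=0$ unless $\L(x)\subseteq\R(y)$ and $\R(x)\subseteq\R(z)$.

\subsection{Star operations on functors and modules}

The next lemma is a module version of Lusztig's relations for strings~\cite[\S10]{Lu85}. Arguments of this kind go back to Vogan~\cite{Vo}; see~\cite{CMZ} for related manipulations of the modules $\theta_xL_y$.

\begin{lemma}\label{lem:trade}
Let $s,t$ be adjacent. If $\L(x)\cap\{s,t\}=\{t\}$ and $\R(y)\cap\{s,t\}=\{s\}$, then there is an isomorphism of graded modules
\[
\bigoplus_{x'\in N_L(x)}\theta_{x'}L_y\cong\bigoplus_{y'\in N_R(y)}\theta_xL_{y'}.
\]
\end{lemma}

\begin{proof}
We compute $\theta_x\theta_sL_y$ in two ways. By~\ref{O1}, $\theta_x\theta_s=\bigoplus_{s\in\L(u)}\theta_u^{\oplus\mu(u,x)}$. The summands with $t\in\L(u)$ kill $L_y$. By~\ref{H3}, the others give the left side.

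On the other hand, the exact functor $\theta_x$ kills $L_u$ whenever $t\notin\R(u)$. In particular, it kills the top and bottom layers in~\ref{O3}. By~\ref{H3}, its value on the middle layer is the right side.
\end{proof}

\begin{proposition}\label{prop:vanishing}
If $y,z\in\FC$ and $x\notin\FC$, then $\Hom(\theta_xL_y,L_z)=0$.
\end{proposition}

\begin{proof}
Let $\mathcal{X}$ be the set of $x$ such that $H(x;y,z)\neq0$ for some $y,z\in\FC$. For such a triple, $C_y$ occurs in $C_zC_{x^{-1}}$ and $z\leq_Lx$, by~\ref{O2} and~\eqref{eq:symmetry}.

Let $x_1$ be a left neighbor of $x$ for $\{s,t\}$, with $s\in\L(x)$. Then $s\in\R(y)$, and $t\notin\R(y)$ because $y$ is FC. By Lemma~\ref{lem:trade}, $\theta_xL_y$ is a summand of $\bigoplus_{y'\in N_R(y)}\theta_{x_1}L_{y'}$. Each $y'$ is FC by~\ref{F1}, so $x_1\in\mathcal{X}$. By~\eqref{eq:symmetry}, $\mathcal{X}$ is also closed under taking right neighbors. Now apply Proposition~\ref{prop:closed}.
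\end{proof}

\subsection{Homomorphisms from the Temperley--Lieb algebra}

In type $A$, the assertion about degrees in the next theorem is proved in~\cite[\S4.3]{KM}.

\begin{theorem}\label{thm:hom}
Let $x,y,z\in\FC$, and let $G(x;y,z)$ be the coefficient of $c_y$ in $c_zc_{x^{-1}}$. Then $G(x;y,z)$ has degree at most $n(x)$. The space $\Hom(\theta_xL_y,L_z)$ is concentrated in degree $n(x)$, and its dimension is the coefficient of $v^{n(x)}$ in $G(x;y,z)$.
\end{theorem}

\begin{proof}
We induct on the length of $x$, for all $y$ and $z$ at once. By~\ref{F2} there are three cases.

Case (1). Assume that $x=w_I$. If some $s\in I$ is not in $\R(z)$, multiply $c_z$ by this $c_s$ first. Then~\eqref{eq:TL} shows that $G$ has degree less than $|I|$, while $H=0$.

If $I\subseteq\R(z)$, then $c_zc_x=\delta^{|I|}c_z$. Since $H$ depends only on $(W,S)$, we may compute it for integral weights and choose $\nu$ with $I_\nu=I$. By~\ref{O4}, $\Hom(\theta_xL_y,L_z)\cong\Hom(TL_y,TL_z)$. This has dimension $1$ if $y=z$ and $0$ otherwise. For $y=z$ it is spanned by the composite of the surjections induced by $\theta_sL_z\to L_z$, $s\in I$. This composite has degree $|I|$.

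Case (2). Assume that $x$ has a shorter left neighbor $x_1=sx$ for $\{s,t\}$. The set $N_L(x_1)$ consists of $x$ and possibly one shorter element. All of these elements are FC and have the same $n$-value. If $s\notin\R(y)$, then $H(x;y,z)=G(x;y,z)=0$. If $s\in\R(y)$, we claim that both $\Phi=H$ and $\Phi=G$ satisfy
\begin{equation}\label{eq:left}
\sum_{x'\in N_L(x_1)}\Phi(x';y,z)=\sum_{y'\in N_R(y)}\Phi(x_1;y',z).
\end{equation}
For $H$ this follows from Lemma~\ref{lem:trade}. For $G$, the left side is the coefficient of $c_y$ in $c_zc_{x_1^{-1}}c_s$, by~\eqref{eq:TLstar}. Every $c_u$ occurring in $c_zc_{x_1^{-1}}$ has $t\in\R(u)$, and applying~\eqref{eq:TLstar} to each $c_uc_s$ gives the right side. The result for $x$ now follows from~\eqref{eq:left} by induction.

Case (3). Assume that $x$ has a shorter right neighbor $x_1=xs$ for $\{s,t\}$. If $s\in\R(z)$, then both $H$ and $G$ satisfy
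\[
\sum_{x'\in N_R(x_1)}\Phi(x';y,z)=\sum_{z'\in N_R(z)}\Phi(x_1;y,z').
\]
For $H$ this follows from Lemma~\ref{lem:trade} and~\eqref{eq:symmetry}. For $G$ it follows from~\eqref{eq:TLstar} and the identity
\[
c_z(c_sc_{x_1^{-1}})=\delta c_zc_{x_1^{-1}}=(c_zc_t)c_{x_1^{-1}}.
\]
We conclude by induction as before.

If $s\notin\R(z)$, then $H(x';y,z)=0$ for all $x'\in N_R(x_1)$. By~\eqref{eq:TL}, $c_zc_s$ is an integer combination of elements $c_{z'}$ with $s\in\R(z')$. Hence $\sum_{x'}G(x';y,z)$ is an integer combination of the corresponding $G(x_1;y,z')$. Each $z'$ has $t\notin\R(z')$, so $H(x_1;y,z')=0$. By induction, each $G(x_1;y,z')$ has degree less than $n(x)$, and so does $G(x';y,z)$ for $x'\neq x$. Therefore $G(x;y,z)$ has degree less than $n(x)$, as required.
\end{proof}

We next find which of these homomorphisms are natural.

\begin{proposition}\label{prop:count}
Let $w\in\FC$, and suppose that $\Hom(\theta_xL_w,L_w)\neq0$. Then the natural maps in this space form a subspace of dimension $\varepsilon(x)$.
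\end{proposition}

\begin{proof}
By Proposition~\ref{prop:vanishing} and Theorem~\ref{thm:hom}, the space is concentrated in degree $\a(x)$. So each natural map is the value of a natural transformation of degree $\a(x)$. By Lemma~\ref{lem:natural}(1), this value is determined by the value at $P_e$. The latter lies in the degree $\a(x)$ part of $\Hom(P_x,P_e)$, which has dimension $\varepsilon(x)$ by~\ref{O1} and~\ref{H4}. This proves the upper bound.

Now let $x\in\D$. The counit $\theta_x\theta_x\to\mathrm{Id}$ has degree $0$. It is nonzero on $L_w$, since $\theta_xL_w\neq0$. Restricting it to a suitable summand gives a nonzero natural map $\theta_uL_w\to L_w$ of some degree $k$, where $v^kC_u$ occurs in $C_x^2$. As above, $k=\a(u)$. So $t_u$ occurs in $t_x^2=t_x$, and $u=x$.
\end{proof}

\subsection{The answer to Kostant's problem}

\begin{theorem}\label{thm:main}
Let $\g$ be a complex semisimple Lie algebra, and let $M=L(w\cdot\nu)$ be a simple highest weight module whose parameter $w$ is fully commutative. Then $M$ is Kostant positive if and only if $w$ has no obstruction $x$ with $I_\nu\subseteq\L(x)\cap\R(x)$. In particular, for regular $\nu$ the module is Kostant positive if and only if $w$ has no obstruction.
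\end{theorem}

\begin{proof}
Put $I=I_\nu$. This set is independent because $I\subseteq\R(w)$, and $M=TL_w$.

Let $F$ be a projective endofunctor of $\O_\nu$. We claim that a map $FM\to M$ is natural if and only if it is the value at $L_w$ of a natural transformation $\varphi:FT\to T$. One direction is clear. For the other, Lemma~\ref{lem:natural}(2) provides $\psi:F\to\mathrm{Id}$ whose value at $\Delta(\nu)=T\Delta(\lambda)$ is $\varphi_{\Delta(\lambda)}$. Then $\varphi-\psi T$ vanishes on $\Delta(\lambda)$, and hence on $L_w$. This proves the claim.

By adjunction, all maps $FM\to M$ are natural exactly when all maps $T^*FTL_w\to L_w$ are natural. By~\ref{O4}, $T^*FT$ is a summand of $\theta_{w_I}T^*FT\theta_{w_I}$. So each of its summands $\theta_x$ satisfies $I\subseteq\L(x)\cap\R(x)$. Every such $\theta_x$ occurs, as one sees by taking $F=T\theta_xT^*$. By Lemma~\ref{lem:natural}(3), $M$ is therefore Kostant positive if and only if all maps $\theta_xL_w\to L_w$ are natural for these $x$.

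If $x\notin\FC$, there are no nonzero maps, by Proposition~\ref{prop:vanishing}. If $x\in\FC$, the maps form a space of dimension $\gamma_w(x)$, by Theorem~\ref{thm:hom} and~\eqref{eq:symmetry}. By Proposition~\ref{prop:count}, they are all natural exactly when $\gamma_w(x)\leq\varepsilon(x)$.
\end{proof}

\begin{corollary}\label{cor:HC}
Let $\mathfrak{p}$ be a parabolic subalgebra with abelian nilradical. Theorem~\ref{thm:main} decides Kostant's problem for every simple module in $\O^{\mathfrak{p}}$, and so for every simple highest weight Harish-Chandra module.
\end{corollary}

\begin{proof}
Let $L(w\cdot\nu)\in\O^{\mathfrak{p}}$. Each positive root $\alpha$ of the Levi factor is integral, and $\langle w(\nu+\rho),\alpha^\vee\rangle>0$. So $w^{-1}\alpha>0$. The positive integral roots that $w^{-1}$ makes negative thus lie in the nilradical. If $w$ were not FC, two of them would form an obtuse angle. Their sum would be a root, which is impossible since the nilradical is abelian.
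\end{proof}

For distinguished involutions, the equivalence of (1) and (3) below is part of K{\aa}hrstr\"om's conjecture~\cite[Conjecture 1.2]{KMM}. In type $A$ it is proved in~\cite{MMM,KM}.

\begin{corollary}\label{cor:ADE}
If $W$ is simply-laced and $w\in\FC$, then the following are equivalent.
\begin{enumerate}[label=\rm{(\arabic*)}]
\item The module $L_w$ is Kostant positive.
\item Every $x\in\FC$ with $b_wb_x=\delta^{n(x)}b_w$ is an involution.
\item The nonzero modules $\theta_xL_w$, $x\in W$, are pairwise nonisomorphic.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $b_wb_x=\delta^kb_y$ for some $y$, and $k\leq n(x)$ by Theorem~\ref{thm:hom}. So (1) and (2) are equivalent by Theorem~\ref{thm:main} and Lemma~\ref{lem:involutions}.

Assume (1). By adjunction, every map $\theta_xL_w\to\theta_{x'}L_w$ is natural. Inverse isomorphisms between two such nonzero modules lift to natural transformations whose composite is not nilpotent. Since $\theta_x$ is indecomposable, the composite is invertible, and $x=x'$. This proves (3).

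Assume (3), and let $b_wb_x=\delta^{n(x)}b_w$, so that $H(x;w,w)\neq0$. Star reduce $x$ to some $w_I$. This writes $x$ as a reduced product $uw_Iu'$, where $u$ and $u'$ record the letters removed on the left and on the right. By Lemma~\ref{lem:trade} and~\eqref{eq:symmetry}, $H(x;w,w)=H(w_I;y,z)$. Here $y$ and $z$ come from $w$ by the star operations that match the left and the right reductions, respectively. Hence $y=z$ and $I\subseteq\R(y)$.

A left reduction that removes $s$ from an initial pair $st$ makes that occurrence of $t$ a left descent. So no later right reduction removes it. The left reductions therefore also carry $uw_I$ to $w_I$, and Lemma~\ref{lem:trade} gives $\theta_{uw_I}L_w\cong\theta_{w_I}L_y\neq0$. In the same way, $\theta_{u'^{-1}w_I}L_w\cong\theta_{w_I}L_z$. By (3), $u=u'^{-1}$, so $x$ is an involution.
\end{proof}

Let $F_k$ denote the Fibonacci numbers, with $F_1=F_2=1$.

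\begin{corollary}\label{cor:classical}
Let $w\in\FC$. In types $B_n$ and $C_n$, the module $L_w$ is Kostant positive if and only if $d_w$ is as in Proposition~\ref{prop:B}. In type $D_n$, it is Kostant positive if and only if $d_w$ is as in Proposition~\ref{prop:D}. The number of $w\in\D\cap\FC$ with $L_w$ Kostant positive is
\[
\begin{cases}
F_{n+1}+\lceil n/2\rceil,&\text{in types $B_n$ and $C_n$,}\\
2F_{n+2}-2^{\lceil n/2\rceil}-\tfrac12\bigl(1-(-1)^n\bigr),&\text{in type $D_n$.}
\end{cases}
\]
\end{corollary}

\begin{proof}
Only the count remains to be proved. A distinguished involution is determined by its decorated caps and by whether it has a loop. The undecorated south faces on $k$ nodes with no adjacent caps consist of possibly empty nests separated by propagating edges. Their generating function is
\[
\frac{1}{1-q^2}\cdot\Bigl(1-\frac{q}{1-q^2}\Bigr)^{-1}=\frac1{1-q-q^2},
\]
so there are $F_{k+1}$ of them. The two cases of Proposition~\ref{prop:B} thus contribute $F_{n+1}$ and $\lceil n/2\rceil$.

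Case (2) of Proposition~\ref{prop:D} contributes $F_n-1$, plus one if $n$ is even. In case (1), the first gap holds an arbitrary row of nests, and the dot on the first of them is optional. So the first factor above becomes $1/(1-2q^2)$. The coefficient of $q^n$ is then $F_{n+3}-2^{\lceil n/2\rceil}$. Finally, $F_{n+3}+F_n=2F_{n+2}$.
\end{proof}

\begin{example}
We compare the result with known cases and give two further ones.
\begin{enumerate}
\item In type $A$, Lemma~\ref{lem:shape} shows that $L_w$ is Kostant positive exactly when $d_w$ has no adjacent caps. This is the main theorem of~\cite{MMM}.
\item In type $B_2$, the FC elements that fail are $s_1s_2$ and $s_2s_1$, in agreement with~\cite{Jo}.
\item The diagram of $w=s_2s_0s_1s_3s_2$ has a dotted loop and caps $(1',4')$ and $(2',3')$. So $L_w$ is Kostant positive in type $D_4$, but not in type $D_n$ for $n\geq5$.
\item In type $E$, let $w=s_1s_2s_6$ and $x=s_1s_2s_4s_5s_6s_3s_4s_2$. Then $n(x)=2$ and $x\neq x^{-1}$. Writing $b_i$ for $b_{s_i}$, we find
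\[
b_wb_x=\delta^2b_1b_2b_4(b_6b_5b_6)b_3b_4b_2=\delta^2b_1b_6b_2(b_4b_3b_4)b_2=\delta^2b_w.
\]
So $L_w$ is not Kostant positive, although the generators in $w$ are at distance at least three from one another. This cannot happen in type $A$.
\end{enumerate}
\end{example}

\section{Closing remarks}\label{sec:closing}

We have shown that the generalized Temperley--Lieb algebra decides Kostant's problem for all simple highest weight modules with fully commutative parameter. It also measures the failure of positivity. Under the equivalence of~\cite{BG}, the dimension of $\Hom(\theta_xL_w,L_w)$ is the multiplicity of the simple Harish-Chandra bimodule indexed by $x$ in the bimodule of adjointly finite endomorphisms of $L_w$. The natural maps account for the part that comes from $U(\g)$. Proposition~\ref{prop:vanishing}, Theorem~\ref{thm:hom}, and Proposition~\ref{prop:count} therefore give all composition multiplicities of the cokernel.

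Kostant's problem for arbitrary parameters is not settled here. Lemma~\ref{lem:trade} holds for all $x$ and $y$ with the stated descents, but it can be iterated only while the parameter of the module avoids having both $s$ and $t$ as descents. Going beyond the fully commutative elements by this method would require a replacement for the lemma in that situation.

\begin{thebibliography}{99}

\bibitem{BGS} A.~Beilinson, V.~Ginzburg, and W.~Soergel, Koszul duality patterns in representation theory, \emph{J. Amer. Math. Soc.} 9 (1996).

\bibitem{BG} J.N.~Bernstein and S.I.~Gelfand, Tensor products of finite and infinite dimensional representations of semisimple Lie algebras, \emph{Compositio Math.} 41 (1980).

\bibitem{CMZ} K.~Coulembier, V.~Mazorchuk, and X.~Zhang, Indecomposable manipulations with simple modules of category $\O$, \emph{Math. Res. Lett.} 26 (2019).

\bibitem{CM} S.~Creedon and V.~Mazorchuk, Kostant cuspidal permutations, arXiv:2601.09824.

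\bibitem{Er} D.C.~Ernst, Diagram calculus for a type affine $C$ Temperley--Lieb algebra, II, \emph{J. Pure Appl. Algebra} 222 (2018).

\bibitem{Fa} C.K.~Fan, Structure of a Hecke algebra quotient, \emph{J. Amer. Math. Soc.} 10 (1997).

\bibitem{GJ} O.~Gabber and A.~Joseph, On the Bernstein--Gelfand--Gelfand resolution and the Duflo sum formula, \emph{Compositio Math.} 43 (1981).

\bibitem{Ge} M.~Geck, On the induction of Kazhdan--Lusztig cells, \emph{Bull. London Math. Soc.} 35 (2003).

\bibitem{Gern} T.C.~Gern, \emph{Leading coefficients of Kazhdan--Lusztig polynomials in type $D$}, PhD thesis, University of Colorado Boulder, 2013.

\bibitem{Gr98} R.M.~Green, Generalized Temperley--Lieb algebras and decorated tangles, \emph{J. Knot Theory Ramifications} 7 (1998).

\bibitem{Gr01} R.M.~Green, Decorated tangles and canonical bases, \emph{J. Algebra} 246 (2001).

\bibitem{Gr06} R.M.~Green, Star reducible Coxeter groups, \emph{Glasgow Math. J.} 48 (2006).

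\bibitem{Gr07} R.M.~Green, Generalized Jones traces and Kazhdan--Lusztig bases, \emph{J. Pure Appl. Algebra} 211 (2007).

\bibitem{GL99} R.M.~Green and J.~Losonczy, Canonical bases for Hecke algebra quotients, \emph{Math. Res. Lett.} 6 (1999).

\bibitem{GL01} R.M.~Green and J.~Losonczy, Fully commutative Kazhdan--Lusztig cells, \emph{Ann. Inst. Fourier} 51 (2001).

\bibitem{Ja} J.C.~Jantzen, \emph{Einh\"ullende Algebren halbeinfacher Lie-Algebren}, Springer, 1983.

\bibitem{Jo} A.~Joseph, Kostant's problem, Goldie rank and the Gelfand--Kirillov conjecture, \emph{Invent. Math.} 56 (1980).

\bibitem{Ka} J.~K{\aa}hrstr\"om, Kostant's problem and parabolic subgroups, \emph{Glasgow Math. J.} 52 (2010).

\bibitem{KL} D.~Kazhdan and G.~Lusztig, Representations of Coxeter groups and Hecke algebras, \emph{Invent. Math.} 53 (1979).

\bibitem{KM} H.~Ko and V.~Mazorchuk, Addendum and corrigendum to: Some homological properties of category $\O$, V, arXiv:2611.12892.

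\bibitem{KMM} H.~Ko, V.~Mazorchuk, and R.~Mrden, Some homological properties of category $\O$, V, \emph{Int. Math. Res. Not.} (2023).

\bibitem{Lu84} G.~Lusztig, \emph{Characters of reductive groups over a finite field}, Ann. of Math. Studies 107, Princeton, 1984.

\bibitem{Lu85} G.~Lusztig, Cells in affine Weyl groups, \emph{Adv. Stud. Pure Math.} 6 (1985).

\bibitem{Lu03} G.~Lusztig, \emph{Hecke algebras with unequal parameters}, CRM Monograph Series 18, Amer. Math. Soc., 2003.

\bibitem{MMM} M.~Mackaay, V.~Mazorchuk, and V.~Miemietz, Kostant's problem for fully commutative permutations, \emph{Rev. Mat. Iberoam.} 40 (2024).

\bibitem{Ma} V.~Mazorchuk, The tale of Kostant's problem, arXiv:2308.02839.

\bibitem{MS} V.~Mazorchuk and C.~Stroppel, Categorification of Wedderburn's basis for $\mathbb{C}[S_n]$, \emph{Arch. Math.} 91 (2008).

\bibitem{Sh} J.-Y.~Shi, Fully commutative elements in the Weyl and affine Weyl groups, \emph{J. Algebra} 284 (2005).

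\bibitem{So} W.~Soergel, Kategorie $\O$, perverse Garben und Moduln \"uber den Koinvarianten zur Weylgruppe, \emph{J. Amer. Math. Soc.} 3 (1990).

\bibitem{St} J.R.~Stembridge, On the fully commutative elements of Coxeter groups, \emph{J. Algebraic Combin.} 5 (1996).

\bibitem{Str} C.~Stroppel, Category $\O$: gradings and translation functors, \emph{J. Algebra} 268 (2003).

\bibitem{Vo} D.A.~Vogan, A generalized $\tau$-invariant for the primitive spectrum of a semisimple Lie algebra, \emph{Math. Ann.} 242 (1979).

\bibitem{Xi} N.~Xi, The based ring of two-sided cells of affine Weyl groups of type $\widetilde{A}_{n-1}$, \emph{Mem. Amer. Math. Soc.} 157 (2002).

\end{thebibliography}

\end{document}
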